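# Optimal Euclidean Subspace Embeddings for Every Orlicz Norm

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to absolute constants, the least distortion with which $d$-dimensional subspaces of $(\mathbb R^n,\|\cdot\|_G)$ can be obliviously embedded into $\ell_2$. The answer is an explicit formula, valid for every Orlicz function $G$ and all $n\ge d$, with no growth or smoothness assumption. An embedding with $O(d)$ rows attains it in input sparsity time, and no embedding does better with any number of rows. For subquadratic $G$, the $O(d^3\log^2 n)$ distortion of Andoni, Lin, Sheng, Zhong and Zhong improves to $O(d^{3/2})$, which is tight for $\ell_1$. We also determine, for every $G$, the best approximation ratio for Orlicz regression by one oblivious sketch followed by least squares. For subquadratic $G$ it is $O(\sqrt d)$.

## 1. Introduction

Given $A\in\mathbb R^{n\times d}$ and $b\in\mathbb R^n$, linear regression asks for an $x$ that makes $Ax-b$ small. When the noise is not Gaussian, the Euclidean norm is often the wrong measure of size. The *Orlicz norms*
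$$\|y\|_G=\inf\Big\{\alpha>0:\ \sum_i G(|y_i|/\alpha)\le 1\Big\}$$
are a flexible alternative. They include the $\ell_p$ norms and scale-invariant forms of the Huber loss and other convex M-estimators.

Andoni et al. [ALS+18] reduced this setting to the Euclidean one. They constructed a random matrix $S$, independent of $A$, such that $\|SAx\|_2$ approximates $\|Ax\|_G$ for all $x$ with distortion $O(d^3\log^2 n)$. Least squares on the sketch then gives an $O(d\log^2n)$-approximate solution. Their $G$ must be smooth near $0$ and satisfy
$$G(t)/G(s)\le C_G\,(t/s)^2\qquad(0<s<t),\tag{1}$$
and their constants depend on $G$. Song et al. [SWY+19] removed the smoothness assumption, with distortion $\mathrm{poly}(d\log n)$ and ratio $\sqrt d\cdot\mathrm{polylog}\,n$. This left open the right power of $d$, the need for $\log n$, and the dependence on $G$.

**Our contributions.** We answer these questions for each individual $G$. Normalize $G(1)=1$, let $\mathcal Q$ be the set of powers of two in $[1,n]$, and put
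$$H(m)=\frac1{m\,G^{-1}(1/m)^2},\qquad \underline H(q)=\min\{H(j): j\in\mathcal Q,\ q/d\le j\le q\}.$$
Thus $H(m)=\|y\|_G^2/\|y\|_2^2$ for the indicator vector $y$ of an $m$-element set. Define
$$\kappa^2=\max_{k,m\in\mathcal Q}\ \frac{H(m)}{H(k)+\frac1d\sum_{q\in\mathcal Q,\ k<q\le m/d}\underline H(q)},\qquad \rho^2=\max_{k,m\in\mathcal Q,\ k\ge m/d}\ \frac{H(m)}{H(k)}.\tag{2}$$
All implied constants in our results are absolute, so $G$ may depend on $n$ and $d$.

1. We give an oblivious embedding into $\ell_2^{O(d)}$ with distortion $O(\kappa)$, computable in input sparsity time (Theorem 11). Under (1), $\kappa=O(d^{3/2}+\sqrt{C_G})$.
2. Every oblivious embedding into $\ell_2$ has distortion $\Omega(\kappa)$, whatever its number of rows (Theorem 15).
3. The optimal ratio for regression by least squares on an oblivious sketch is $\Theta(\rho)$ (Theorems 16 and 17). Under (1), $\rho=O(\sqrt d+\sqrt{C_G})$.
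4. The same formulas give both optima for every symmetric norm, within a factor $O(\log^2 n)$ (Corollary 19).

| Norm | Optimal distortion | Optimal regression ratio |
|---|---|---|
| $\ell_1$ (the worst case when $C_G=O(1)$) | $\min\{d^{3/2},\sqrt n\}$ | $\sqrt d$ |
| $\ell_p$, $1\le p\le2$ | $\min\{d^{2/p-1}\sqrt{1+(2-p)d},\ n^{1/p-1/2}\}$ | $d^{1/p-1/2}$ |
| $\ell_p$, $p\ge2$ | $n^{1/2-1/p}$ | $n^{1/2-1/p}$ |
| Huber, threshold $\delta\le1$ | $\min\{d^{3/2},\sqrt n,1/\delta\}$ | $\min\{\sqrt d,1/\delta\}$ |

*Table 1. Values of $\kappa$ and $\rho$, up to absolute constants.*

For fixed $p<2$, the exponent $2/p-1/2$ was already attainable with extra logarithmic factors [WZ13, WW19, WY23]. The lower bound known to us, implied by [WW19], was $\tilde\Omega(d^{1/p})$. Our regression results concern oblivious sketches. Algorithms that inspect $A$ and sample its rows achieve ratio $1+\varepsilon$ [SWY+19].

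**Technical discussion.**

*Subspace embedding.* As in [WZ13, ALS+18], we rescale coordinates at random and then apply an $\ell_2$ embedding. A coordinate receives squared weight $q\beta_q$ with probability $1/q$, in the spirit of the subsampling levels of [IW05, SWY+19]. Two constraints limit the numbers $\beta_q$. A single flat vector limits their partial sums, and a subspace with many peaked vectors limits each one separately. We choose them greedily under these constraints, which produces (2).

Nets and matrix Chernoff bounds would lose logarithms in the analysis. For dilation we instead use a log-determinant potential over the convex hull of the matrices $xx^\top$, with $x$ in the unit ball. It adapts the barrier method of [BSS12, SV13], in a variational form similar to [ALO15], to a non-Euclidean ball. For contraction we use Gaussian smoothing [AC11, Oli16] with a covariance built from an independent sample. A leave-one-out bound on leverage scores, as in [CLM+15, Mou22], controls the smoothing error.

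*Lower bound.* Following [WW19], we study the distribution of the column norms of $S$. A randomized $S$ could cheat on a few random scales, so we test all scales with one subspace. Its rows are graphs of low-degree polynomials, as in [NW94, DeV07].

*Regression.* Only the optimal residual needs a dilation bound, as observed in [ALS+18]. The second constraint therefore disappears, and $\rho$ replaces $\kappa$.

## 2. Notations and preliminaries

We write $a\lesssim b$ if $a\le Cb$ for an absolute constant $C$, and $a\asymp b$ if this holds in both directions. Throughout, $1\le d\le n$, and $a_i$ denotes the $i$-th row of $A$.

**Definition 1.** An *Orlicz function* is a convex $G:[0,\infty)\to[0,\infty)$ with $G(0)=0$ and $G(1)=1$.

The condition $G(1)=1$ only rescales the norm. For real $m\ge1$ let $f(m)=1/G^{-1}(1/m)$, so that $H(m)=f(m)^2/m$. For integer $m$, $f(m)$ is the norm of a vector of $m$ ones.

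**Fact 2.**

- (a) $f(1)=1$, $f$ is nondecreasing, and $f(m)/m$ is nonincreasing. Hence $k/m\le H(m)/H(k)\le m/k$ for $1\le k\le m$.
- (b) $\underline H(2q)\le2\underline H(q)$ when $q,2q\in\mathcal Q$. Also $\underline H(q)\le 2H(j)$ for every real $j\ge1$ in $[q/d,q]$.
- (c) $G(t)\le1/m$ if and only if $t^2\le1/(mH(m))$, and equality in one is equality in the other.
- (d) $\|x\|_G\le\max\{1,\sum_iG(|x_i|)\}$. If $\|x\|_G\le1$, then $\sum_i G(|x_i|)\le\|x\|_G$, with equality when $\|x\|_G=1$.
- (e) If $x$ has at most $m$ nonzero entries, then $\|x\|_G\ge f(m)\|x\|_1/m$.

Let $\Lambda=\max\{H(m)/H(k): k,m\in\mathcal Q,\ m\le k\}$. It measures how far $G$ is from being subquadratic.

**Lemma 3.** We have $1\le\rho\le\kappa\le\sqrt n$, and
$$\Lambda\le\rho^2\le\max\{\Lambda,d\},\qquad \kappa^2\le\max\{\Lambda,2d^3\}.$$
If $k,m\in\mathcal Q$ and $k>m/(2d)$, then $H(m)\le2\rho^2H(k)$. Under (1), $\Lambda\le C_G$.

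Complete proofs of our results are in the appendix.

## 3. Subspace embedding for Orlicz norm using dyadic weights

**Definition 4.** A random matrix $S$ with $n$ columns is an *oblivious embedding with distortion $\alpha$* if there is a number $c>0$ with the following property. For every subspace $E\subseteq\mathbb R^n$ of dimension at most $d$, with probability at least $0.9$,
$$\forall x\in E,\qquad (c/\alpha)\|x\|_G\le\|Sx\|_2\le c\|x\|_G .$$

For $q\in\mathcal Q$ let $\check H(q)=\min\{H(j):j\in\mathcal Q,\ j\ge q\}$. We use two sequences, both starting at $B(1)=\check H(1)$:

- *Embedding weights:* $B(q)=\min\{\check H(q),\ B(q/2)+\underline H(q)/d\}$, and $K=\kappa^2$.
- *Regression weights:* $B(q)=\check H(q)$, and $K=2\rho^2$.

Both are nondecreasing, because $\check H$ is. Put $\beta_1=B(1)>0$ and $\beta_q=B(q)-B(q/2)$ for the other $q\in\mathcal Q$. Put $\beta_q=0$ for $q>n$. For real $t\ge1$ write $B(t)=\sum_{q\le t}\beta_q$.

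Let $R$ take each value $q=2,4,8,\dots$ with probability $1/q$, and let $W=R\beta_R$. With independent copies $W_1,\dots,W_n,W_1',\dots,W_n'$ of $W$, define the diagonal matrix
$$D_{ii}=(\beta_1+W_i+W_i')^{1/2}.$$

**Lemma 5.** Both choices of weights satisfy (W1) and (W2). The embedding weights also satisfy (W3).

- (W1) $B(tm)\le2tH(m)$ for real $m\in[1,n]$ and $t\ge1$.
- (W2) $B(\max\{1,m/(\lambda d)\})\ge H(m)/(2\lambda K)$ for real $m\in[1,2n]$ and $\lambda\ge2$.
- (W3) $\beta_q\le\underline H(q)/d$ for $q\in\mathcal Q$, $q\ge2$.

### 3.1. Dilation bound

We begin with one vector.

**Theorem 6.** For either choice of weights, if $\|x\|_G\le1$ and $t\ge1$, then
$$\beta_1\|x\|_2^2\le4,\qquad\sum_i\mathbb E\min\{1,W_ix_i^2\}\le8,\qquad\Pr\Big[\sum_iW_ix_i^2>t^2\Big]\le\frac8t .$$

With (W3), a whole subspace costs only a further constant.

**Theorem 7.** Use the embedding weights, and let $\dim E\le d$. With probability at least $0.96$, $\|Dx\|_2\lesssim\|x\|_G$ for all $x\in E$.

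**Proof sketch:** Add the terms $W_ia_ia_i^\top$ in random order while tracking the potential. A term that is small for the current maximizer raises the potential by at most twice its linear contribution. By (W3), the expected number of other terms is bounded, and with good probability each is of bounded size.

### 3.2. Contraction bound

The main tool needs no moment assumption.

**Lemma 8.** Let $v_1,\dots,v_n$ be independent random vectors in $\mathbb R^r$, and let $(v_i')$ be an independent copy of this sequence. Let $\Sigma_0$ be a fixed positive definite matrix, and put $\Psi(x)=\sum_i\mathbb E\min\{1,\langle v_i,x\rangle^2\}$. With probability at least $0.98$,
$$\forall x\in\mathbb R^r,\qquad x^\top\Sigma_0x+\sum_i\big(\langle v_i,x\rangle^2+\langle v'_i,x\rangle^2\big)\ge\Psi(x)/8-253r .$$

**Theorem 9.** Use either choice of weights, and let $\dim E\le d+1$. With probability at least $0.98$, $\|Dx\|_2^2\ge 2^{-23}\|x\|_G^2/K$ for all $x\in E$.

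**Proof sketch:** By (W2), either the deterministic weight $\beta_1$ already suffices for $x$, or, after rescaling, $\Psi$ is a large multiple of $d$ and Lemma 8 applies.

### 3.3. Putting it all together

**Theorem 10** ([CW13, MM13, NN13]; see [Woo14]). Let $\Pi$ be a CountSketch matrix with $O(d^2)$ rows followed by a scaled Gaussian matrix with $O(d)$ rows. For any fixed subspace of dimension at most $d+1$, with probability at least $0.98$, all its vectors satisfy $\frac12\|x\|_2\le\|\Pi x\|_2\le2\|x\|_2$. The product $\Pi A$ takes time $O(\mathrm{nnz}(A))+\mathrm{poly}(d)$.

**Theorem 11.** For every Orlicz function $G$ and all $n\ge d$, the matrix $S=\Pi D$ with the embedding weights is an oblivious embedding with $O(d)$ rows and distortion $O(\kappa)$. Given $O(\log n)$ values of $G^{-1}$, $SA$ can be computed in time $O(\mathrm{nnz}(A)+n)+\mathrm{poly}(d)$.

**Proof.** Apply Theorems 7 and 9 to $E$, and Theorem 10 to $DE$. The total failure probability is at most $0.08$. ∎

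## 4. Lower bound for oblivious embeddings

Fix a deterministic matrix $S$ with $n$ columns. Let $w_i=\|Se_i\|_2^2$ and
$$T(s)=\frac1n\#\{i:w_i>s\},\qquad M(s)=\frac1n\sum_i\min\{w_i,s\}=\int_0^sT(t)\,dt.$$
The function $M$ is concave, and $sT(s)\le M(s)$. We probe $T$ and $M$ with three random instances whose laws do not depend on $S$. Below, $c_0$ and $C_1$ are positive absolute constants and $k,m\in\mathcal Q$.

Let $y^{(k)}\in\mathbb R^n$ have independent entries, each uniform on $[-1,1]$ with probability $k/n$ and zero otherwise.

**Lemma 12.** If $s>0$ and $kM(s)\ge400s$, then with probability at least $0.97$,
$$\|y^{(k)}\|_G\le100f(k)\quad\text{and}\quad\|Sy^{(k)}\|_2^2\ge c_0kM(s)/2 .$$

Let $U^{(m)}\in\mathbb R^{n\times d}$ have independent standard Gaussian entries in a uniformly random set of $m$ rows, and zeros elsewhere.

**Lemma 13.** If $T(s)\le\min\{1,d/m\}/200$, then with probability at least $0.96$ there is a unit vector $z$ with
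$$\|U^{(m)}z\|_G\ge f(m)/800\quad\text{and}\quad\|SU^{(m)}z\|_2^2\le100\,mM(s).$$

The third instance shows that (W3) is necessary on average over the scales. Put $\tau_q=\max\{1,q\underline H(q)/d\}$.

**Lemma 14.** Suppose $d\ge4^{10}$ and $\Lambda\le d^3$. For every probability vector $(\pi_q)_{q\in\mathcal Q}$ there is a random matrix $V\in\mathbb R^{n\times d}$ with the following property. If $S$ satisfies $\sum_q\pi_q\,q\,T(C_1\tau_q)>10$, then with probability at least $0.97$ some $z$ has $\|SVz\|_2>\|Vz\|_G$.

**Theorem 15.** For every Orlicz function $G$ and all $n\ge d$, every oblivious embedding has distortion $\Omega(\kappa)$.

**Proof sketch:** Lemmas 12 and 14 bound $M$ from above by the denominator in (2). Lemma 13 bounds it from below by $H(m)$ divided by the squared distortion.

## 5. Applications

### 5.1. Linear regression under Orlicz norm

Say that a random matrix $S$ *achieves ratio* $\alpha\ge1$ if, for all $A\in\mathbb R^{n\times d}$ and $b\in\mathbb R^n$, with probability at least $0.9$ the vector $\hat x=(SA)^\dagger Sb$ satisfies
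$$\|A\hat x-b\|_G\le\alpha\min_x\|Ax-b\|_G.$$

> **Algorithm 1.** Draw $D$ with the regression weights and $\Pi$ as in Theorem 10. Output $\hat x=(\Pi DA)^\dagger\Pi Db$.

**Theorem 16.** Algorithm 1 achieves ratio $O(\rho)$ in time $O(\mathrm{nnz}(A)+n)+\mathrm{poly}(d)$.

**Theorem 17.** For every Orlicz function $G$ and all $n\ge d$, any random matrix that achieves ratio $\alpha$ has $\alpha=\Omega(\rho)$.

### 5.2. Particular norms

The Huber norm with threshold $\delta$ is given by $G(t)=h(h^{-1}(1)t)$, where $h(t)=t^2/2$ for $t\le\delta$ and $h(t)=\delta(t-\delta/2)$ otherwise.

**Corollary 18.** The optimal distortions and ratios for the $\ell_p$ and Huber norms are those of Table 1.

### 5.3. Symmetric norms

Consider a norm invariant under permutations and sign changes, with $\|e_1\|=1$. Let $\varphi(m)$ be the norm of a vector of $m$ ones.

**Corollary 19.** Define $\kappa$ and $\rho$ by (2) with $H(m)=\varphi(m)^2/m$. The optimal distortion and ratio for this norm are within a factor $O(\log^2(2n))$ of $\kappa$ and $\rho$ respectively. The upper bounds are attained with $O(d)$ rows in input sparsity time.

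## 6. Conclusion and Future Work

For Orlicz norms, both the distortion of oblivious Euclidean embeddings and the ratio of sketched least squares are now known up to absolute constants. We leave two questions open. One is a constant-factor characterization for general symmetric norms. The other is the optimal distortion when the target norm need not be Euclidean, which our lower bound does not cover.

## A. Related Works

Woodruff and Zhang [WZ13] embedded $\ell_p$ subspaces into $\ell_2$ using exponential random variables. For $p=1$ their distortion is $\tilde O(d^{3/2})\sqrt{\log n}$. For embeddings of $\ell_p$ into $\ell_p$ with $\mathrm{poly}(d)$ rows, $1\le p<2$ and large $n$, the optimal distortion is $\tilde\Theta(d^{1/p})$ [WW19, WY23]. The upper bound of [WY23] uses a spanning set drawn from a John ellipsoid, and our matrix $X_0$ below plays a similar role.

The closest work after [ALS+18] is [SWY+19]. It treats symmetric norms with distortion $\mathrm{poly}(d\log n)\cdot\mathrm{mmc}$ and ratio $\sqrt d\cdot\mathrm{polylog}\,n\cdot\mathrm{mmc}$, where $\mathrm{mmc}$ is a concentration parameter of the norm. Row sampling gives $(1+\varepsilon)$-embeddings for Orlicz norms [SWY+19, MMWY22], but these depend on $A$.

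## B. Proof of Fact 2 and Lemma 3

By convexity, $G(t)/t$ is nondecreasing and $G$ is strictly increasing where it is positive. At $t=1/f(m)$ the quotient $G(t)/t$ equals $f(m)/m$. This gives (a) and (c). Part (d) is convexity and continuity, and (e) is Jensen's inequality. For (b), apply (a) after doubling the minimizer, or after rounding $j$ up to a power of two.

The bounds $1\le\rho\le\kappa\le\sqrt n$ and $\Lambda\le\rho^2\le\max\{\Lambda,d\}$ follow from (2) and (a).

If the sum in (2) is empty, then $k>m/(2d)$, and the quotient is at most $\max\{\Lambda,2d\}$. Otherwise the sum contains a term $H(j)$ with $m/(2d^2)\le j\le m$, and the quotient is at most $2d^3$.

If $m/(2d)<k<m/d$, then $m/2\in\mathcal Q$ and $H(m)\le2H(m/2)\le2\rho^2H(k)$. If $k\ge m/d$, the definition of $\rho$ applies directly. Finally, (1) with $s=1/f(k)$ and $t=1/f(m)$ gives $H(m)\le C_GH(k)$ for $m<k$. ∎

## C. Proof of Lemma 5

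(W3) is immediate. For (W1), let $q$ be the largest element of $\mathcal Q$ with $q\le tm$. Then $m/2<q\le tm$, so $B(tm)=B(q)\le H(q)\le2tH(m)$.

For (W2), we first show that
$$B(\max\{1,m/d\})\ge H(m)/K\qquad(m\in\mathcal Q).\tag{3}$$
Let $q_*$ be the largest power of two that is at most $\max\{1,m/d\}$. For the regression weights, $B(q_*)=H(k)$ for some $k\ge q_*>m/(2d)$, and Lemma 3 gives (3). For the embedding weights, unrolling the recursion gives some $k_0\le q_*$ with
$$B(q_*)=\check H(k_0)+\frac1d\sum_{k_0<q\le q_*}\underline H(q).$$
Here $\check H(k_0)=H(k)$ for some $k\ge k_0$. So $B(q_*)$ is at least the denominator in (2) for the pair $(k,m)$, which gives (3).

For real $m\in[1,2n]$, apply (3) to the largest power of two $m'\le\max\{1,m/\lambda\}$. It lies in $\mathcal Q$, and $m/(2\lambda)<m'\le m$ gives $H(m')\ge H(m)/(2\lambda)$. ∎

## D. Proof of Theorem 6

Let $m_i=\min\{n,1/G(|x_i|)\}$. Then $\sum_i1/m_i\le2$ and $x_i^2\le1/(m_iH(m_i))$. Write $W_i=R_i\beta_{R_i}$. By (W1),
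$$\sum_i\big(\beta_1+\mathbb E\,W_i\mathbf 1[R_i\le tm_i]\big)x_i^2=\sum_iB(tm_i)x_i^2\le4t .$$
Also $\sum_i\Pr[R_i>tm_i]\le\sum_i2/(tm_i)\le4/t$. The first two claims follow with $t=1$. The third follows from Markov's inequality. ∎

## E. Proof of Theorem 7

We need two lemmas.

**Lemma 20.** Let $\xi\in[0,1]$ be a random variable, put $y=\mathbb E\xi^2$, and suppose that $\xi^2\le dy$ always. For the embedding weights, $\Pr[dyW>4]\le4\,\mathbb EG(\xi)$.

*Proof.* Assume the probability is positive, and let $q\ge2$ be the smallest level with $dy\,q\beta_q>4$. The probability is at most $\Pr[R\ge q]=2/q$. By (W3) and Fact 2(b), $1/H(j)<qy/2$ for every real $j\ge1$ in $[q/d,q]$. Put $j=1/G(\xi)\in[1,\infty]$ and use Fact 2(c):

- If $j>q$, then $\xi^2\le1/(qH(q))\le y/2$.
- If $q/d\le j\le q$, then $\xi^2=G(\xi)/H(j)\le qy\,G(\xi)$.
- If $j<q/d$, then $\xi^2\le dy\le qy\,G(\xi)$.

Taking expectations gives $y\le y/2+qy\,\mathbb EG(\xi)$. Hence $2/q\le4\,\mathbb EG(\xi)$. ∎

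Let $\mathcal K$ be a compact convex set of positive semidefinite $d\times d$ matrices that contains a definite one. For $N\succeq0$ define
$$\Phi(N)=\max_{X\in\mathcal K}\Big\{\operatorname{tr}(XN)+\frac1d\ln\det X\Big\},$$
and let $X_N$ be the maximizer.

**Lemma 21.**

- (i) Every $X\in\mathcal K$ satisfies $X\preceq dX_0$.
- (ii) $\max_{X\in\mathcal K}\operatorname{tr}(XN)\le2(\Phi(N)-\Phi(0))+2$.
- (iii) The increment $\Phi(N+vv^\top)-\Phi(N)$ is at most $\max_{X\in\mathcal K}v^\top Xv$. If $v^\top X_Nv\le1/(2d)$, it is at most $2v^\top X_Nv$.

*Proof.* First-order optimality says that
$$\operatorname{tr}\big((Y-X_N)(N+X_N^{-1}/d)\big)\le0\qquad(Y\in\mathcal K).\tag{4}$$
For $N=0$ this reads $\operatorname{tr}(YX_0^{-1})\le d$, which gives (i). For (ii), evaluate the objective at $(X+X_0)/2\succeq X_0/2$.

The first claim in (iii) is clear. For the second, let
$$Y=X_{N+vv^\top},\qquad Z=X_N^{-1/2}YX_N^{-1/2},\qquad u=X_N^{1/2}v.$$
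By (4), the increment is at most
$$\frac1d\Big(\ln\det Z-\operatorname{tr}\big(Z(I-d\,uu^\top)\big)+d\Big)\le-\frac1d\ln\det(I-d\,uu^\top)\le2\|u\|_2^2 .$$
The first inequality is $\ln\det J\le\operatorname{tr}J-d$, applied to $J=Z^{1/2}(I-d\,uu^\top)Z^{1/2}$. The second uses $-\ln(1-t)\le 2t$ for $0\le t\le1/2$. ∎

*Proof of Theorem 7.* Enlarge $E$ to dimension $d$, and let the columns of $A$ be a basis of it. Put $\epsilon=1/400$ and
$$\mathcal K=\operatorname{conv}\{xx^\top:\|Ax\|_G\le\epsilon\},\qquad\sigma_i=\max_{X\in\mathcal K}a_i^\top Xa_i\le\epsilon^2 .$$
Each $X\in\mathcal K$ equals $\mathbb E\,xx^\top$ for a finitely supported random $x$ with $\|Ax\|_G\le\epsilon$. Write $\xi_i=|\langle a_i,x\rangle|$ and $y_i=a_i^\top Xa_i$. Then
$$\mathbb E\xi_i^2=y_i,\qquad\xi_i^2\le\sigma_i,\qquad\sum_i\mathbb EG(\xi_i)\le\epsilon.\tag{5}$$

*Truncation.* For $X=X_0$, Lemma 21(i) gives $\sigma_i\le dy_i$. By Lemma 20 and (5),
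$$\sum_i\Pr[W_i\sigma_i>4]\le4\epsilon=0.01.\tag{6}$$
Define $v_i=(W_i/8)^{1/2}\,\mathbf 1[W_i\sigma_i\le4]\,a_i$. Then $v_i^\top Xv_i\le1/2$ for all $X\in\mathcal K$.

*One step.* Fix $N$ and take $X=X_N$ in (5). The event $v_i^\top Xv_i>1/(2d)$ requires $dy_iW_i>4\ge W_i\sigma_i$. It is therefore empty unless $\sigma_i<dy_i$, and in that case Lemma 20 applies. So the probabilities of these events sum to at most $4\epsilon$. Next, Theorem 6 applied to each value of $Ax$ gives
$$\sum_i\mathbb E\,[2v_i^\top Xv_i]\le\sum_i\mathbb E\min\{1,W_i\xi_i^2\}\le8,$$
where $x$ is independent of the weights. By Lemma 21(iii),
$$\sum_i\mathbb E\big[\Phi(N+v_iv_i^\top)-\Phi(N)\big]\le8+2\epsilon\le9.\tag{7}$$
Every term of this sum is nonnegative.

*Summation.* Order the indices uniformly at random, and let $N_t$ be the sum of the first $t$ matrices $v_iv_i^\top$. Given the past, the $t$-th index is uniform among the $n-t+1$ remaining ones, and its weight is fresh. By (7), step $t$ raises $\Phi$ by at most $9/(n-t+1)$ in expectation. For $h=\lceil n/2\rceil$ this gives $\mathbb E\Phi(N_h)-\Phi(0)\le9$. By Lemma 21(ii),
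$$\mathbb E\max_{X\in\mathcal K}\operatorname{tr}(XN_h)\le20.$$
The average of $N_h$ over the ordering is $(h/n)N_n$. By Jensen's inequality, $\mathbb E\max_{X\in\mathcal K}\operatorname{tr}(XN_n)\le40$.

By Markov's inequality and (6), with probability at least $0.98$,
$$\sum_iW_i\langle a_i,x\rangle^2\le32000\qquad\text{whenever }\|Ax\|_G\le\epsilon.$$
The same holds for $(W_i')$, and Theorem 6 bounds the $\beta_1$ term. ∎

## F. Proof of Lemma 8

Put $\Sigma=\Sigma_0+\sum_iv_i'v_i'^\top$ and $\Sigma_{-i}=\Sigma-v_i'v_i'^\top$. With $h_i=v_i'^\top\Sigma_{-i}^{-1}v_i'$, the Sherman–Morrison formula gives
$$v_i'^\top\Sigma^{-1}v_i'=\frac{h_i}{1+h_i}\ge\frac12\min\{1,h_i\}.$$
These numbers sum to at most $r$. Since $\Sigma\succeq\Sigma_{-i}$, and $v_i^\top\Sigma_{-i}^{-1}v_i$ has the same law as $h_i$,
$$\sum_i\mathbb E\min\{1,v_i^\top\Sigma^{-1}v_i\}\le2r.\tag{8}$$

Let $\hat\Psi(x)=\sum_i\min\{1,\langle v_i,x\rangle^2\}$. Given $\Sigma$, let $z\sim N(0,\Sigma^{-1})$, and define the random variables
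$$Z=\mathbb E_z\exp\big(\Psi(z)/2-\hat\Psi(z)\big),\qquad Y=\mathbb E_z\big[\Psi(z)/2+2\hat\Psi(z)\big].$$
Any random variable $\zeta\in[0,1]$ satisfies $\mathbb Ee^{-\zeta}\le e^{-\mathbb E\zeta/2}$. By independence, $\mathbb EZ\le1$. By (8) and the concavity of $\min\{1,\cdot\}$, $\mathbb EY\le5r$. So with probability at least $0.98$, both $Z\le100$ and $Y\le500r$.

For any $x$, shifting the Gaussian by $x$ and applying Jensen's inequality gives
$$\ln Z\ge\mathbb E_z\big[\Psi(x+z)/2-\hat\Psi(x+z)\big]-\tfrac12x^\top\Sigma x .$$
The inequality $\min\{1,(s+t)^2\}\le2\min\{1,s^2\}+2\min\{1,t^2\}$ implies
$$\hat\Psi(x+z)\le2\hat\Psi(x)+2\hat\Psi(z),\qquad\Psi(x+z)\ge\Psi(x)/2-\Psi(z).$$
Therefore, for all $x$ at once,
$$2\hat\Psi(x)+\tfrac12x^\top\Sigma x\ge\Psi(x)/4-Y-\ln Z\ge\Psi(x)/4-505r .$$
Divide by two and use $\hat\Psi(x)\le\sum_i\langle v_i,x\rangle^2$. ∎

## G. Proof of Theorem 9

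Put $\lambda=2^{15}$, $\theta=2\lambda K$ and $\eta=2\theta\lambda d$. Let the columns of $A$ be a basis of $E$. Apply Lemma 8 with $r=\dim E\le2d$ and
$$v_i=\sqrt{\eta W_i}\,a_i,\qquad v_i'=\sqrt{\eta W_i'}\,a_i,\qquad\Sigma_0=\eta\beta_1A^\top A.$$
With probability at least $0.98$,
$$\forall x\in E,\qquad\eta\|Dx\|_2^2\ge\frac18\sum_i\mathbb E\min\{1,\eta W_ix_i^2\}-506d.\tag{9}$$

Take $x\in E$ with $\|x\|_G=1$, and put $m_i=1/G(|x_i|)$. The indices with $m_i\le2n$ satisfy $\sum1/m_i\ge1/2$ and $x_i^2H(m_i)=1/m_i$. Let $t_i=\max\{1,m_i/(\lambda d)\}$. By (W2), each such index satisfies at least one of
$$\text{(a)}\ \ \beta_1\ge\frac{H(m_i)}{2\theta},\qquad\qquad\text{(b)}\ \sum_{2\le q\le t_i}\beta_q\ge\frac{H(m_i)}{2\theta}.$$
If the indices of type (a) have $\sum1/m_i\ge1/4$, then $\|Dx\|_2^2\ge\beta_1\|x\|_2^2\ge1/(8\theta)$.

Otherwise the indices of type (b) have $\sum1/m_i\ge1/4$. For these, $t_i=m_i/(\lambda d)$, and
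$$\mathbb E\min\{1,\eta W_ix_i^2\}\ge\sum_{2\le q\le t_i}\min\Big\{\frac1{t_i},\eta\beta_qx_i^2\Big\}\ge\min\Big\{\frac1{t_i},\frac{\eta x_i^2H(m_i)}{2\theta}\Big\}=\frac{\lambda d}{m_i}.$$
Then (9) gives $\eta\|Dx\|_2^2\ge\lambda d/32-506d\ge\lambda d/64$.

In both cases $\|Dx\|_2^2\ge1/(128\theta)=2^{-23}/K$. ∎

## H. Proof of Lemmas 12 and 13

We use the Carbery–Wright inequality [CaW01]: a nonzero polynomial $P$ of degree at most two in a log-concave random vector satisfies $\Pr[|P|\le t\,\mathbb E|P|]\le C\sqrt t$, with $C$ absolute. Let the $u_i$ be independent and uniform on $[-1,1]$. It follows that there is an absolute $c_0>0$ such that, for every fixed $x$,
$$\Pr\Big[\Big\|S\sum_iu_ix_ie_i\Big\|_2^2\ge c_0\sum_iw_ix_i^2\Big]\ge0.99.\tag{10}$$

*Lemma 12.* Let $I$ be the support of $y^{(k)}$. With probability at least $0.99$, $|I|\le100k$, and then $\|y^{(k)}\|_G\le f(100k)\le100f(k)$. The sum $\sum_{i\in I}\min\{w_i,s\}$ has mean $kM(s)$ and variance at most $s\,kM(s)$. By Chebyshev's inequality, it is at least $kM(s)/2$ with probability at least $0.99$. Now apply (10) to the indicator vector of $I$. ∎

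*Lemma 13.* Write $U=U^{(m)}$. Call a chosen row $i$ *heavy* if $w_i>s$, and *light* otherwise. The expected number of heavy rows is $mT(s)$. So with probability at least $0.99$ there are fewer than $\min\{m,d\}/2$ of them.

On this event, choose a unit vector $z$ orthogonal to the heavy rows, as a function of the chosen set and the heavy rows only. Conditionally, $Uz$ has independent standard Gaussian entries on the light rows and zeros elsewhere. The conditional mean of $\|SUz\|_2^2$ is thus $\sum_{i\text{ light}}w_i$, whose expectation is at most $mM(s)$. By Markov's inequality, the second claim fails with probability at most $0.01$.

A standard Gaussian lies in $[-1/200,1/200]$ with probability at most $0.004$. So, except with probability $0.016$, fewer than $m/4$ light entries do. Then more than $m/4$ entries exceed $1/200$ in absolute value, and Fact 2(e) gives the first claim. ∎

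## I. Proof of Lemma 14

*Parameters.* Choose $j_q\in\mathcal Q\cap[q/d,q]$ with $H(j_q)=\underline H(q)$. Put
$$r_q=dj_q/q\in[1,d],\qquad\sigma_q=\tau_q^{-1/2}/72.$$
Let $\ell_q$ be the largest power of two that is at most $\max\{1,\sqrt{r_q}/4\}$. Then $\sqrt{r_q}/8\le\ell_q\le\min\{\sqrt{r_q},\sqrt d/4\}$. Since $\tau_q\ge f(j_q)^2/r_q$,
$$G(9\sigma_q/\ell_q)\le1/j_q.\tag{11}$$
We also claim that
$$q\,G(\sigma_q)\le2d^4.\tag{12}$$
Put $j=1/G(\sigma_q)\ge1$. If $j\ge j_q$, then $q/j\le d$. Otherwise, rounding $j$ up to a power of two shows that $H(j)\le2\Lambda H(j_q)$. Also $f(j)^2=\sigma_q^{-2}\ge f(j_q)^2/r_q$. Hence
$$j=\frac{f(j)^2}{H(j)}\ge\frac{j_q}{2\Lambda r_q}=\frac q{2\Lambda d},$$
and (12) follows from $\Lambda\le d^3$.

*Codewords.* For each power of two $\ell\le\sqrt d/4$, put $\bar\pi_\ell=\sum_{q:\ell_q=\ell}\pi_q$. Let $p_\ell$ be the smallest power of two with
$$p_\ell\ge\tfrac14\big(\bar\pi_\ell d/\ell+\sqrt d\big).$$
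Then $p_\ell\ge\ell$ and $p_\ell^{10}\ge d^4$. Moreover $\sum_\ell\ell p_\ell\le\frac12(d+d/2)\le d$. We can therefore reserve disjoint blocks of coordinates in $\mathbb R^d$, indexing block $\ell$ by $F_\ell\times\mathbb F_{p_\ell}$, where $F_\ell$ is a set of $\ell$ field elements.

For a polynomial $P$ of degree less than $10$ over $\mathbb F_{p_\ell}$, let $c_{\ell,P}\in\{0,1\}^d$ be the indicator of its graph over $F_\ell$. Fix $P$ and choose $P'$ uniformly. Then:

- $P'=P$ with probability $p_\ell^{-10}$, and in that case $\langle c_{\ell,P},c_{\ell,P'}\rangle=\ell$.
- If $P'\ne P$, the inner product is at most $9$.
- The inner product is nonzero with probability at most $\ell/p_\ell$.

*The matrix.* Generate the rows of $V_0$ independently. A row has *type* $q$ with probability $\pi_qq/(2n)$, and it is zero if it receives no type. These probabilities sum to at most $1/2$. A row of type $q$ equals $(\sigma_q/\ell_q)\,c_{\ell_q,P}$ for a uniformly random $P$. Let $V=\operatorname{diag}(u)V_0$, with $u$ independent and as in (10).

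*Analysis.* Call row $i$ a *hit* if it has a type $q$ with $w_i>C_1\tau_q$. Hits are independent, and by hypothesis their probabilities sum to more than $5$. So a hit exists with probability at least $0.99$.

Condition on the first hit $i_0$, its type $q_0$ and its polynomial $P$. Put $\ell=\ell_{q_0}$ and $z=c_{\ell,P}$, so that $(V_0z)_{i_0}=\sigma_{q_0}\le1$. Each row is a hit with probability at most $1/2$. So after conditioning, every other row has type $q$ with probability at most $\pi_qq/n$, and its polynomial is still uniform. Rows in other blocks are orthogonal to $z$. By (11) and (12),
$$\mathbb E\sum_{i\ne i_0}G(|(V_0z)_i|)\le\sum_{q:\ell_q=\ell}\pi_q\Big(\frac{q\ell}{p_\ell j_q}+\frac{qG(\sigma_q)}{p_\ell^{10}}\Big)\le\sum_{q:\ell_q=\ell}\pi_q\Big(\frac{4\ell^2}{\bar\pi_\ell r_q}+2\Big)\le6 .$$
By Markov's inequality and Fact 2(d), $\|Vz\|_G\le\|V_0z\|_G\le601$ with probability at least $0.99$. By (10), with probability at least $0.99$,
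$$\|SVz\|_2^2\ge c_0w_{i_0}\sigma_{q_0}^2>c_0C_1/72^2 .$$
Taking $C_1=(72\cdot601)^2/c_0$ completes the proof. ∎

## J. Proof of Theorem 15

Let the distortion be $\alpha\ge1$, and rescale so that $c=1$ in Definition 4. Since $\kappa\le\sqrt n$, we may assume $n\ge2^{17}$.

Given any three random test subspaces, the random embedding works on all of them with probability at least $0.7$. By averaging, some fixed $S$ works on each with probability at least $0.7$. We record what this forces.

Suppose that one test is the span of $y^{(k)}$, and put $s_k=(100/c_0)f(k)^2$. If $kM(s_k)\ge400s_k$, Lemma 12 would give $\|Sy^{(k)}\|_2>\|y^{(k)}\|_G$ with probability at least $0.97$. Therefore
$$M(s_k)\lesssim H(k),\qquad T(s_k)\le400/k.\tag{13}$$
If one test is the column space of $U^{(m)}$, then Lemma 13 gives
$$T(s)\le\min\{1,d/m\}/200\quad\Longrightarrow\quad H(m)\lesssim\alpha^2M(s).\tag{14}$$

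*Step 1: $\alpha\gtrsim\rho$.* Take a pair $(k,m)$ attaining $\rho^2$, and replace it by
$$\big(\max\{k,2^{17}\},\ \max\{1,2^{-17}m\}\big).\tag{15}$$
By Fact 2(a), this changes $H(m)/H(k)$ by a bounded factor. Now $k\ge2^{17}\max\{1,m/d\}$. Use the tests $y^{(k)}$ and $U^{(m)}$. By (13), we may apply (14) with $s=s_k$, and we get $H(m)\lesssim\alpha^2H(k)$.

*Step 2: $\alpha\gtrsim\kappa$.* Take a pair $(k,m)$ attaining $\kappa^2$. If $d<4^{10}$, or $\Lambda>d^3$, or $k>m/(2d)$, then Lemma 3 gives $\kappa\lesssim\rho$ and Step 1 suffices. Assume that none of these holds.

Let $q_1\ge2k$ be the largest power of two that is at most $m/d$, and let $q_2=2^{13}q_1\le m$. Put $\Delta=\sum_{k<q\le q_2}\tau_q/q$, summing over $\mathcal Q$. Fact 2(b) and the bound $\sum_{q>k}1/q\le1/k\le H(k)$ give
$$\Delta\lesssim H(k)+\frac1d\sum_{k<q\le m/d}\underline H(q).\tag{16}$$
Define $\pi$ by giving mass $\tau_q/(2q\Delta)$ to each $q\in(k,q_2]$, and an additional mass $1/2$ to $q_2$. Use the tests $y^{(k)}$, $U^{(m)}$ and $V$. Lemma 14 forces
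$$\sum_{k<q\le q_2}\tau_qT(C_1\tau_q)\le20\Delta,\qquad T(C_1\tau_{q_2})\le\frac{20}{q_2}\le\frac d{200m}.$$
Since $\tau_{2q}\le4\tau_q$, we have $M(C_1\tau_{2q})-M(C_1\tau_q)\le3C_1\tau_qT(C_1\tau_q)$. Also $\tau_{2k}\le4f(k)^2$, so (13) and the concavity of $M$ give $M(C_1\tau_{2k})\lesssim H(k)$. Telescoping yields
$$M(C_1\tau_{q_2})\lesssim H(k)+\Delta .$$
As $m\ge d$, (14) applies with $s=C_1\tau_{q_2}$. It gives $H(m)\lesssim\alpha^2(H(k)+\Delta)$, and by (16) this means $\kappa\lesssim\alpha$. ∎

## K. Proof of Theorem 16

Let $E$ be the column space of $[A\ b]$, and let $x^*$ be an optimal solution. Apply Theorem 9 to $E$ and Theorem 10 to $DE$. Apply Theorem 6 with $t=800$ to the normalized vector $Ax^*-b$, once for $(W_i)$ and once for $(W_i')$. With probability at least $0.94$,
$$\begin{aligned}\|A\hat x-b\|_G&\lesssim\rho\,\|\Pi D(A\hat x-b)\|_2\le\rho\,\|\Pi D(Ax^*-b)\|_2\\&\lesssim\rho\,\|D(Ax^*-b)\|_2\lesssim\rho\,\|Ax^*-b\|_G .\end{aligned}$$
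The running time is as in Theorem 11. ∎

## L. Proof of Theorem 17

Instances with fewer than $d$ columns can be padded with zero columns. Take a pair $(k,m)$ attaining $\rho^2$. Since $\alpha\ge1$, it suffices to show $\alpha+2\gtrsim\rho$.

*Case $k<m$.* This is a form of the classical argument that Kashin subspaces are badly complemented. Write $m/k=2r$, so that $r$ is an integer and $r\le d$. By Kashin's theorem [Kas77], $\mathbb R^{2r}$ has an $r$-dimensional subspace $E_0$ on which $\|y\|_1\gtrsim\sqrt{2r}\,\|y\|_2$. Let the columns of $A_0$ be a basis of $E_0$. Let $L:\mathbb R^{2r}\to\mathbb R^n$ repeat each coordinate $k$ times and pad with zeros, and put $A=LA_0$.

Take $b=Ag$ with $g$ Gaussian. The optimum is zero, and $A\hat x\ne b$ almost surely unless $SA$ is injective. So $SA$ is injective with probability at least $0.9$.

For such an $S$, the matrix $P=A_0(SA)^\dagger SL$ is a projection onto $E_0$. Let $J=\{j:\|Pe_j\|_2<1/2\}$. The map $P$ is the identity on $E_0\cap\mathbb R^J$, which has dimension at least $|J|-r$. Hence
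$$|J|-r\le\sum_{j\in J}\|Pe_j\|_2^2\le|J|/4,$$
so at least a third of the $2r$ indices lie outside $J$.

For $j\notin J$ and $b=Le_j$, Fact 2(e) gives
$$\|A\hat x\|_G=\|LPe_j\|_G\ge\frac{f(m)}{2r}\|Pe_j\|_1\gtrsim\sqrt{k/m}\,f(m)=\rho f(k).$$
The optimum is at most $\|b\|_G=f(k)$. For a uniformly random $j$ this happens with probability at least $0.3>0.1$. Therefore $\alpha+1\gtrsim\rho$.

*Case $k\ge m$.* We may assume $n\ge2^{17}$ and, after the replacement (15), that $k\ge2^{17}m$. Let $y=y^{(k)}$, and let $U$ be an independent one-column version of $U^{(m)}$. Put
$$\lambda=20\sqrt{2m/(c_0k)},\qquad a=U+\lambda y.$$
Consider the two random instances $(A,b)=(U,U)$ and $(A,b)=(a,y)$. Some fixed $S$ succeeds on each with probability at least $0.8$.

Success on the first instance requires $SU\ne0$, so $T(0)\ge0.8/m>400/k$. The function $M(s)/s$ is continuous and falls from $T(0)$ to $0$. Hence there is an $s>0$ with $kM(s)=400s$. For this $s$, $T(s)\le400/k\le1/(200m)$.

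By Lemma 12, and Lemma 13 with one column, with probability at least $0.93$,
$$\|y\|_G\le100f(k),\qquad\|U\|_G\ge f(m)/800,\qquad Sy\ne0,\qquad\|SU\|_2\le\tfrac\lambda2\|Sy\|_2 .$$
On this event $\hat x=\langle Sa,Sy\rangle/\|Sa\|_2^2\ge2/(9\lambda)$, and so
$$\|a\hat x-y\|_G\ge\frac2{9\lambda}\|U\|_G-2\|y\|_G .$$
The optimum is at most $\|y\|_G$, and this event intersects the success event. Therefore
$$\alpha+2\gtrsim\frac{f(m)}{\lambda f(k)}\asymp\sqrt{H(m)/H(k)}\gtrsim\rho .\qquad∎$$

## M. Proof of Corollaries 18 and 19

*The $\ell_p$ norms.* Here $H(m)=m^\gamma$ with $\gamma=2/p-1$. If $p\ge2$, then $\kappa^2=\rho^2\asymp n^{-\gamma}$. Let $p<2$, so that $0<\gamma\le1$ and $\gamma\asymp2-p$. Clearly $\rho^2\asymp d^\gamma$ and $\kappa^2\le n^\gamma$.

Pairs with an empty sum in (2) contribute at most $2d^\gamma$. For any other pair, let $q_*$ be the last index in the sum, and put $\theta=d^{-\gamma}/(1+\gamma d)\le1$. Since $\underline H(q)\ge(q/d)^\gamma$ and $1-2^{-\gamma}\le\gamma$, the denominator is at least
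$$k^\gamma+\theta(q_*^\gamma-k^\gamma)\ge\theta q_*^\gamma.$$
Hence $\kappa^2\le2d^{2\gamma}(1+\gamma d)$.

Conversely, take $k=1$ and $m=\max\mathcal Q$. We have $\underline H(q)=1$ for $q\le d$, and $\underline H(q)\le2(q/d)^\gamma$ for $q>d$. Since $1-2^{-\gamma}\ge\gamma/2$, the denominator is at most $2+\frac4{\gamma d}(m/d^2)^\gamma$. So $\kappa^2\gtrsim\min\{n^\gamma,\gamma d^{1+2\gamma}\}$. This matches the upper bound when $\gamma d\ge1$. When $\gamma d<1$, the upper bound is $O(1)$.

*The Huber norm.* From $h^{-1}(t)\asymp\max\{\sqrt t,t/\delta\}$ we get $H(m)\asymp\min\{m,\delta^{-2}\}$ and $\Lambda=O(1)$. The upper bounds follow from Lemma 3 and from $\rho^2\le\kappa^2\le\max_{\mathcal Q}H/\min_{\mathcal Q}H$.

For the lower bounds take $k=1$. Since $\underline H(q)\le\max\{1,2q/d\}$, the denominator in (2) is $O(1)$ for every $m\le d^3$. So $\kappa^2\gtrsim\min\{n,d^3,\delta^{-2}\}$. Taking $m\le d$ gives $\rho^2\gtrsim\min\{d,\delta^{-2}\}$. ∎

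*Symmetric norms.* The function $\varphi$ is nondecreasing and $\varphi(m)/m$ is nonincreasing. The convex function
$$G_1(t)=\max_{1\le m\le n}\frac{\max\{0,\,2\varphi(m)t-1\}}m$$
therefore satisfies $G_1(1/(2\varphi(k)))\le1/k\le G_1(1/\varphi(k))$ for $k=1,\dots,n$. After normalization, it gives an Orlicz norm with $f\asymp\varphi$.

Let $x^*$ be the decreasing rearrangement of $|x|$. Splitting it into dyadic blocks shows that every symmetric norm satisfies
$$\max_jx_j^*\varphi(j)\le\|x\|\le(1+\log_2n)\max_jx_j^*\varphi(j),$$
with its own function $\varphi$. So the given norm and the Orlicz norm are equivalent up to a factor $O(\log^2(2n))$. Theorems 11, 15, 16 and 17 transfer with this loss. ∎
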